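\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm e}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Hausdorff measures of sets of non-differentiability]{Hausdorff measures of the sets of non-differentiability for conjugacies between expanding interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

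\begin{abstract}
We consider a singular conjugacy between two expanding piecewise $C^{1+\epsilon}$ interval maps. Jordan, Kesseb\"ohmer, Pollicott and Stratmann proved that the set where it has no derivative and the set where its derivative is infinite have the same Hausdorff dimension $\delta$. We determine the Hausdorff measures of these sets for general gauge functions, and find that their sizes are very different. The first set obeys an integral test, with threshold $r^{\delta}(\log 1/r)^{1/2}$. The second obeys a test given by a differential equation, with threshold $r^{\delta}\exp(c_*(\log 1/r)^{1/3})$ for an explicit constant $c_*$. The two tests decide every logarithmico-exponential gauge, and they extend to H\"older derivatives.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

This paper is concerned with the exact size of the sets on which a conjugacy between interval maps fails to be differentiable. We work in the setting of \cite{JKPS}. Thus $S$ and $T$ are expanding piecewise $C^{1+\epsilon}$ maps of $\U:=[0,1]$, each with $d\ge2$ increasing full branches, whose inverses $S_j^{-1}$, $T_j^{-1}$ are $C^{1+\epsilon}$ diffeomorphisms, numbered from left to right. Let $\pi_S,\pi_T$ be the coding maps on $\Sigma:=\{1,\dots,d\}^{\N}$, let $\sigma$ be the shift, and let $\Theta$ be the increasing homeomorphism of $\U$ with $T\circ\Theta=\Theta\circ S$. We write $\D_0$ and $\D_\infty$ for the sets on which $\Theta'=0$ and $\Theta'=\infty$, and $\D_\sim$ for the set on which $\Theta'$ does not exist in $[0,\infty]$.

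Consider the H\"older potentials
\[
\phi(x):=\log (S_{x_1}^{-1})'(\pi_S(\sigma x)),\qquad \psi(x):=\log (T_{x_1}^{-1})'(\pi_T(\sigma x)),
\]
and define $\beta:\R\to\R$ by the pressure equation $P(s\phi+\beta(s)\psi)=0$. We always assume that $S$ and $T$ are \emph{cohomologically independent}, meaning that no nontrivial linear combination of $\phi$ and $\psi$ is a coboundary. (Otherwise $\Theta$ is a diffeomorphism, by \cite[Theorem 1.2]{JKPS}.) Then $\beta$ is real-analytic, with $\beta'<0$, $\beta''>0$, $\beta(0)=1$ and $\beta(1)=0$; see \cite[Chapter 4]{PP}. Let $s_0\in(0,1)$ be the solution of $\beta'(s_0)=-1$, and put
\begin{equation}\label{par}
\delta:=s_0+\beta(s_0),\qquad b:=\beta(s_0),\qquad v:=\beta''(s_0).
\end{equation}
The main theorem of Jordan, Kesseb\"ohmer, Pollicott and Stratmann \cite[Theorem 1.1]{JKPS} gives
\begin{equation}\label{old}
0<\dim_H(\D_\sim)=\dim_H(\D_\infty)=\delta<1 .
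\end{equation}
It leaves open what the $\delta$-dimensional measures of these sets are, and whether one set is larger than the other.

To state our results, we call $h:(0,1]\to(0,\infty)$ a \emph{gauge} if it is non-decreasing and $h(0+)=0$. We denote its Hausdorff measure by $\HH^h$, and we write
\[
h(r)=r^{\delta}\exp G(\log 1/r).
\]
The gauge is \emph{regular} if $G$ is non-decreasing. Only small values of $r$ matter in these conditions. We say that $E\subset\U$ is \emph{$h$-large} if its intersection with every nondegenerate subinterval of $\U$ has non-$\sigma$-finite $\HH^h$-measure. In particular, $\HH^h(E)=\infty$ in this case. Our first main result is an analogue of Jarn\'{\i}k's theorem in Diophantine approximation.

\begin{thm}\label{main1}
Let $h$ be a regular gauge. Then $\HH^h(\D_\sim)=0$ if
\begin{equation}\label{test}
\int_1^\infty \e^{G(t)}\,t^{-3/2}\,dt<\infty,
\end{equation}
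and $\D_\sim$ is $h$-large if this integral diverges.
\end{thm}

For $\D_\infty$ the integral has to be replaced by a differential equation. Put
\begin{equation}\label{const}
A:=\frac{\pi^2b^2v}{2},\qquad c_*:=\Big(\frac{81A}{4}\Big)^{1/3}=\frac32\big(3\pi^2b^2v\big)^{1/3}.
\end{equation}

\begin{defn*}
A continuous function $G$ is \emph{admissible} if the equation
\begin{equation}\label{ode}
F'(t)=\frac{A}{(G(t)-F(t))^2}
\end{equation}
has a solution with $F<G$ on some half-line $[t_0,\infty)$.
\end{defn*}

\begin{thm}\label{main2}
Let $h$ be a regular gauge.
\begin{enumerate}
\item Suppose that $G(t)/t^{1/3}$ has a limit in $[0,\infty]$. Then $\D_\infty$ is $h$-large if $G$ is admissible, and $\HH^h(\D_\infty)=0$ if it is not.
\item Without this assumption, $\D_\infty$ is $h$-large if $G(t)-3t^{3/10}$ is admissible, and $\HH^h(\D_\infty)=0$ if $G(t)+3t^{3/10}$ is not admissible.
\end{enumerate}
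\end{thm}

The tests can be evaluated explicitly. Let $\ell_1(t):=\log t$ and $\ell_{j+1}:=\log\ell_j$.

\begin{cor}\label{explicit}
The following hold.
\begin{enumerate}
\item For $h(r)=r^\delta(\log1/r)^\gamma$, we have $\HH^h(\D_\sim)=0$ if $\gamma<1/2$, and $\HH^h(\D_\sim)=\infty$ if $\gamma\ge1/2$.
\item For $h(r)=r^\delta\exp(c(\log1/r)^{1/3})$, we have $\HH^h(\D_\infty)=0$ if $c<c_*$, and $\HH^h(\D_\infty)=\infty$ if $c\ge c_*$.
\item If $m\in\N$ and, for large $t$,
\[
G(t)=c_*t^{1/3}\Big(1-\sum_{j=1}^{m-1}\frac1{(\ell_1\cdots\ell_j)^2}-\frac{\gamma}{(\ell_1\cdots\ell_m)^2}\Big),
\]
then $\HH^h(\D_\infty)=0$ if $\gamma>1$, and $\HH^h(\D_\infty)=\infty$ if $\gamma\le1$.
\end{enumerate}
\end{cor}

Hence both sets are $\HH^\delta$-null, and $\D_\infty$ is much the smaller of the two. The equalities in \eqref{old} also follow, and we do not use them in the proofs.

The same laws hold for H\"older derivatives. For $\alpha>0$, define $\D_0^{(\alpha)}$, $\D_\infty^{(\alpha)}$ and $\D_\sim^{(\alpha)}$ as above, with $\lim_{\eta\to\xi}|\Theta(\eta)-\Theta(\xi)|/|\eta-\xi|^\alpha$ in place of $\Theta'(\xi)$.

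\begin{thm}\label{main3}
Let $s_*\in\R\setminus\{1\}$ and $\alpha:=-1/\beta'(s_*)$, and replace \eqref{par} by
\[
\delta:=s_*+\alpha\beta(s_*),\qquad b:=|\beta(s_*)|,\qquad v:=\alpha^3\beta''(s_*).
\]
Then Theorems \ref{main1} and \ref{main2} and Corollary \ref{explicit} hold with $\D_\sim^{(\alpha)}$ in place of $\D_\sim$. The place of $\D_\infty$ is taken by $\D_\infty^{(\alpha)}$ if $s_*<1$, and by $\D_0^{(\alpha)}$ if $s_*>1$.
\end{thm}

This covers the interior of the spectrum of H\"older exponents of $\Theta$, apart from the exponent attained Lebesgue-almost everywhere. Finally, one may ask whether some irregular gauge gives $\D_\sim$ or $\D_\infty$ positive and finite measure. This does not happen.

\begin{prop}\label{noexact}
For every gauge $h$, each of $\HH^h(\D_\sim)$ and $\HH^h(\D_\infty)$ is either $0$ or $\infty$.
\end{prop}

Let us place these results in the literature. Dimension formulae related to \eqref{old} were obtained by Kesseb\"ohmer and Stratmann for Minkowski's question mark function \cite{KS1} and for distribution functions of Gibbs measures \cite{KS2}; see also Troscheit \cite{Tr}. A version of \eqref{old} for H\"older derivatives is indicated in \cite[Remark 1.6]{JKPS}. Jordan, Munday and Sahlsten \cite{JMS} studied countable Markov maps, while Jaerisch and Sumi \cite{JS} and Allaart and Jaerisch \cite{AJ} found the pointwise H\"older spectrum of $\Theta$. These results concern dimensions. Zero--infinity laws for sets of generic points are due to Ma and Wen \cite{MW}, but we know of no such law for $\D_\sim$ or $\D_\infty$, even for piecewise linear maps.

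Our approach owes much to the theory of branching random walks. The logarithm of the slope of $\Theta$ along nested cylinders behaves like a centred random walk, and we have to decide how cheaply it can be made to return to $0$, or to stay positive. Jaffuel \cite{Ja} found the critical absorbing barrier $\frac32(3\pi^2\sigma^2)^{1/3}n^{1/3}$ for branching random walks, using the small deviation estimates of Mogul'skii \cite{Mo} and an equation of the same type as \eqref{ode}. A correction of order $t^{1/3}/\log^2t$ occurs in the work of Roberts \cite{Ro} on branching Brownian motion. Theorem \ref{main1} is similar in spirit to Hu's integral tests \cite{Hu}. We do not use these results directly, since our walk has dependent increments and runs in geometric time. The estimates we need are derived from a holomorphic family of martingales.

Sections \ref{sec2} and \ref{sec3} contain the proofs of Theorems \ref{main1} and \ref{main2}, both in the generality of Theorem \ref{main3}. In Section \ref{sec4} we compute the constants for the Salem family, and in Section \ref{sec5} we prove Corollary \ref{explicit} and Proposition \ref{noexact}.

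\begin{rem}
(1) If $G$ is bounded above, then both sets are $\HH^h$-null, by comparison with $r^\delta$. If $h$ is one of Hardy's logarithmico-exponential functions, then $G$ and $G(t)/t^{1/3}$ are eventually monotone. So the two theorems decide all such gauges.

(2) For regular gauges for which $G(t)/t^{1/3}$ has no limit, we prove only part (2) of Theorem \ref{main2}. We do not claim that admissibility of $G$ is then the exact criterion.
\end{rem}

\section{Proof of Theorem \ref{main1}}\label{sec2}

\subsection{The geometry of the difference quotients}

Fix $s_*,\alpha,\delta,b,v$ as in Theorem \ref{main3}, and let $\varsigma\in\{\pm1\}$ be the sign of $\beta(s_*)$. The ordinary derivative corresponds to $s_*=s_0$ and $\alpha=\varsigma=1$. Put
\[
q(\xi,\eta):=\Big(\frac{|\Theta(\eta)-\Theta(\xi)|}{|\eta-\xi|^\alpha}\Big)^{\varsigma},\qquad \chi:=\varsigma(\psi-\alpha\phi).
\]
In Sections \ref{sec2} and \ref{sec3}, $\D_0$, $\D_\infty$ and $\D_\sim$ denote the sets of $\xi$ for which $\lim_{\eta\to\xi}q(\xi,\eta)$ is $0$, is $\infty$, and does not exist in $[0,\infty]$. We fix a regular gauge $h$, normalised by $G(0)=0$. Since $h$ is non-decreasing,
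\begin{equation}\label{lip}
0\le G(t')-G(t)\le\delta(t'-t)\quad\text{for }0\le t\le t'.
\end{equation}
The symbols $\ll$, $\asymp$ and $O(\cdot)$ refer to constants which do not depend on the words and scales involved.

For a finite word $w$ of length $|w|$, let $[w]\subset\Sigma$ be its cylinder, and define
\[
I_w:=\pi_S([w]),\qquad L_w:=-\log|I_w|,\qquad X_w:=\varsigma\log\frac{|\Theta(I_w)|}{|I_w|^\alpha}.
\]
For $x\in\Sigma$ we write $x|n:=x_1\dots x_n$, $L_n:=L_{x|n}$ and $X_n:=X_{x|n}$. By bounded distortion, $L_n$ and $X_n$ differ by $O(1)$ from the Birkhoff sums $-S_n\phi(x)$ and $S_n\chi(x)$. Hence $X_{wu}=X_w+X_u+O(1)$, and there is $B\ge1$ such that, for all words $w$ and letters $j$,
\begin{equation}\label{steps}
1/B\le L_{wj}-L_w\le B,\qquad |X_{wj}-X_w|\le B .
\end{equation}

Let $\mu_s$ be the equilibrium measure of $s\phi+\beta(s)\psi$. The integral $\int\chi\,d\mu_s=\varsigma(1+\alpha\beta'(s))\int\psi\,d\mu_s$ changes sign at $s_*$. By the ergodic theorem, $X_u$ is therefore unbounded above and below. So there are words $u^+$ and $u^-$ which, appended to any word, respectively raise and lower $X$ by at least $1$. After enlarging $B$, we obtain the following.
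\begin{equation}\label{steer}
\begin{gathered}
\text{For all $w$ and $m\in\R$ there is a word $u$ such that}\\
X_{wu}\in[m,m+B]\quad\text{and}\quad |u|\ll1+|m-X_w|.
\end{gathered}
\end{equation}
We call this \emph{steering $w$ to $m$}.

For $r\in(0,1)$, let $\mathcal M_r$ be the set of words $w$ with $|I_w|\le r$ which have no proper prefix with this property. The corresponding intervals tile $\U$ and have lengths in $(\e^{-B}r,r]$. So an interval of length $r$ meets boundedly many of them. Let $I_w^*$ be the set of points at distance at most $2\e^B|I_w|$ from $I_w$. Note that $I_{wu}^*\subset I_w^*$, and that $I_w^*$ is covered by boundedly many intervals of length $|I_w|$. Finally, let $R_n=R_n(x)$ be the length of the run of equal letters starting at $x_{n+1}$.

Parts (1) and (3) of the next lemma are variants of \cite[Lemmas 2.3 and 2.4]{JKPS}.

\begin{lem}\label{geom}
Let $\xi=\pi_S(x)$ and $C_0:=\max\{1,\alpha\}\log2$.
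\begin{enumerate}
\item We have
\[
\liminf_{\eta\to\xi}\log q(\xi,\eta)\le\liminf_{n\to\infty}X_n+C_0,\quad
\limsup_{\eta\to\xi}\log q(\xi,\eta)\ge\limsup_{n\to\infty}X_n-C_0 .
\]
\item If $\xi\notin\D_0$, then there is $m\in\N$ such that $\xi\in I_w^*$ for infinitely many words $w$ with $X_w\ge-m$.
\item If $X_n\to\infty$ and $R_n=o(X_n)$, then $\xi\in\D_\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $I:=I_{x|n}$. One endpoint $\eta$ of $I$ satisfies $|\eta-\xi|\ge|I|/2$, and one satisfies $|\Theta(\eta)-\Theta(\xi)|\ge|\Theta(I)|/2$. The H\"older quotient is at most $2^\alpha|\Theta(I)|/|I|^\alpha$ at the former, and at least $\frac12|\Theta(I)|/|I|^\alpha$ at the latter.

(2) There are $c>0$ and arbitrarily short intervals $J$, with endpoints $\xi$ and $\eta$, such that $q(\xi,\eta)\ge c$. If $\varsigma=1$, choose $w\in\mathcal M_{|J|}$ such that $I_w$ meets $J$ and $|\Theta(I_w)|\gg|\Theta(J)|$. If $\varsigma=-1$, choose $w\in\mathcal M_{|J|/2}$ such that $I_w$ contains the midpoint of $J$, so that $I_w\subset J$. In both cases $\xi\in I_w^*$ and $\e^{X_w}\gg c$.

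(3) As $x$ is not eventually constant, $\xi$ is interior to every $I_{x|n}$. Let $\eta>\xi$, and let $n$ be least with $\eta\notin I_{x|n}$. Then $n\to\infty$ as $\eta\to\xi$. Let $j>n$ be least with $x_j\ne d$, so that $j\le n+R_n+1$. We have
\[
I_{x_1\dots x_{j-1}d}\subset[\xi,\eta]\subset I_{x|(n-1)},
\]
and hence $\log q(\xi,\eta)=X_n+O(R_n)$. For $\eta<\xi$, use the letter $1$ instead of $d$.
\end{proof}

The lower bounds will rest on the following form of the mass distribution principle.

\begin{lem}\label{mdp}
Let $\nu$ be a probability measure on $\Sigma$ and let $E\subset\U$. Suppose that $\nu$-almost every $x$ satisfies $\pi_S(x)\in E$ and $\nu[x|n]/h(|I_{x|n}|)\to0$. Then $E$ has non-$\sigma$-finite $\HH^h$-measure.
\end{lem}

\begin{proof}
Let $\Omega_{N,\varepsilon}$ be the set of $x$ for which the ratio is at most $\varepsilon$ for all $n\ge N$. Using $\mathcal M_{|J|}$, we see that $\nu(\Omega_{N,\varepsilon}\cap\pi_S^{-1}J)\ll\varepsilon h(|J|)$ for all sufficiently short intervals $J$. So for each $E'\subset\U$, the outer measure of $\Omega_{N,\varepsilon}\cap\pi_S^{-1}E'$ is $\ll\varepsilon\HH^h(E')$. Letting $N\to\infty$ and then $\varepsilon\to0$ shows that $\pi_S^{-1}E'$ is $\nu$-null whenever $\HH^h(E')<\infty$.
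\end{proof}

\subsection{Martingales and exit times}

For a probability measure $\mu$ on $\Sigma$, we call a function $w\mapsto W_w$ a \emph{martingale} if $W_w\,\mu[w]=\sum_jW_{wj}\,\mu[wj]$ for all $w$.

\begin{lem}\label{mart}
There is a probability measure $\mu$ on $\Sigma$ with
\begin{equation}\label{gibbs}
\mu[w]\asymp\exp(-\delta L_w+bX_w),
\end{equation}
and there are holomorphic functions $\kappa$ and $\rho_w$ on a fixed disc about $0$, with the following properties. The $\rho_w$ are uniformly bounded, $\rho_w(0)=1$, $\kappa(z)=vz^2/2+O(z^3)$, and for each $z$ in the disc
\[
W_w(z):=\exp\big(zX_w-\kappa(z)L_w\big)\,\rho_w(z)
\]
is a martingale.
\end{lem}

\begin{proof}
Extend $\beta$ holomorphically to a neighbourhood of $s_*$. Let $\mathcal L_s$ be the transfer operator of $s\phi+\beta(s)\psi$, acting on a space of H\"older functions which contains $\phi$ and $\psi$. For real $s$, the Ruelle--Perron--Frobenius theorem says that $1$ is a simple isolated eigenvalue, and that the dual operator fixes a probability measure. By analytic perturbation theory, this eigenvalue and its eigenfunctional continue holomorphically to complex $s$ near $s_*$ (see \cite[Chapters 2 and 4]{PP}). The continued eigenvalue equals $1$ for real $s$, and hence for all $s$. So we have a holomorphic family of bounded functionals $m_s$ with $m_s\circ\mathcal L_s=m_s$, where $\mu:=m_{s_*}$ is a probability measure.

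Use $z:=\varsigma(\beta(s)-\beta(s_*))$ as a local coordinate, and put $\kappa(z):=s+\alpha\beta(s)-\delta$. Then $\kappa(0)=\kappa'(0)=0$ and $\kappa''(0)=\alpha\beta''(s_*)/\beta'(s_*)^2=v$. Moreover,
\[
s\phi+\beta(s)\psi=(\delta+\kappa(z))\phi+(b+z)\chi .
\]
For $|w|=n$, the functions $x\mapsto S_n\phi(wx)+L_w$ and $x\mapsto S_n\chi(wx)-X_w$ are bounded in H\"older norm, uniformly in $w$. Therefore
\[
m_s(1_{[w]})=m_s(\mathcal L_s^n1_{[w]})=\exp\big(-(\delta+\kappa(z))L_w+(b+z)X_w\big)\,\tilde\rho_w(z),
\]
where the $\tilde\rho_w$ are holomorphic and uniformly bounded on a fixed disc, and $\tilde\rho_w(0)\asymp1$. This gives \eqref{gibbs}. With $\rho_w:=\tilde\rho_w/\tilde\rho_w(0)$ we have $W_w(z)=m_s(1_{[w]})/\mu[w]$. This is a martingale because $m_s$ is linear.
\end{proof}

Let $\PP_w$ be $\mu$ conditioned on $[w]$, with expectation $\EE_w$. By \eqref{gibbs} and \eqref{steps}, there is $p_0\in(0,1)$ such that
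\begin{equation}\label{p0}
p_0^{|u|}\le\PP_w[wu]\le(1-p_0)^{|u|}.
\end{equation}
We also have the basic relation
\begin{equation}\label{cost}
h(|I_w|)\asymp\mu[w]\exp\big(G(L_w)-bX_w\big).
\end{equation}
By Cauchy's estimates, $\rho_w'(0)$ and $\rho_w''(0)$ are uniformly bounded. Differentiating at $z=0$ yields the two martingales
\[
M_w:=W_w'(0)=X_w+O(1),\qquad W_w''(0)=M_w^2-vL_w+O(1).
\]
We enlarge $B$ so that $|M_w-X_w|\le B$.

Given an open interval $J$ and a word $w$ with $X_w\in J$, let $\tau$ be the first $n\ge|w|$ with $X_n\notin J$. We call $\Lambda:=L_\tau-L_w$ the \emph{duration} of the stay in $J$.

\begin{lem}\label{ruin}
Let $J$ have length $f\ge1$. Let $y$ be the distance from $X_w$ to one endpoint of $J$, and let $Q$ be the $\PP_w$-probability of leaving $J$ through the other endpoint. Then
\[
\frac{y-2B}{f+B}\le Q\le\frac{y+3B}{f}\qquad\text{and}\qquad\EE_w\Lambda\ll(1+y)f .
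\]
\end{lem}

\begin{proof}
Translating and reflecting $X$ and $M$ preserves the form of the two martingales. So we may assume that $J=(0,f)$ and $X_w=y$. The second martingale gives
\[
v\,\EE_w(L_{\tau\wedge n}-L_w)\le\EE_wM_{\tau\wedge n}^2+O(1)\ll f^2,
\]
so $\tau$ is almost surely finite. The first gives $|\EE_wX_\tau-y|\le2B$. Since $X_\tau\in[-B,0]\cup[f,f+B]$, the bounds on $Q$ follow. Letting $n\to\infty$ above, we obtain $\EE_w\Lambda\ll1+f^2Q\ll(1+y)f$.
\end{proof}

The next lemma is a small deviation estimate in which the width of the interval is accurate up to an additive constant. Put $a:=\pi^2v/2$, so that $A=ab^2$.

\begin{lem}\label{strip}
There are constants $D>2C_0$ and $f_0>2D$ such that the following hold for all intervals $J$ of length $f\ge f_0$, all $w$ with $X_w\in J$, and all $t\ge0$.
\begin{enumerate}
\item $\PP_w(\Lambda>t)\ll f\exp\big(-at/(f+D)^2\big)$.
\item If $\dist(X_w,\partial J)\ge D$, then
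\begin{align*}
\PP_w(\Lambda>t)&\gg f^{-1}\exp\big(-at/(f-D)^2\big),\\
\PP_w(\Lambda>t,\ X_\tau\le\inf J)&\gg f^{-2}\exp\big(-at/(f-D)^2\big).
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
For small $\omega>0$ there is $z=\mathrm i\omega+O(\omega^2)$ with $\kappa(z)=-v\omega^2/2$. Let $c$ be the midpoint of $J$, and consider the martingale $Y_u:=\operatorname{Re}(\e^{-zc+\kappa(z)L_w}W_u(z))$. Since $\rho_u(z)=1+O(\omega)$, we have
\begin{equation}\label{cos}
Y_u=\e^{v\omega^2(L_u-L_w)/2}\big(\cos(\omega(X_u-c))+O(\omega)\big)\quad\text{if }|X_u-c|\le\pi/\omega .
\end{equation}
We take $D\ge12B$ large compared with the constant implied here, and then $f_0$ large compared with $D$.

(1) Let $\omega:=\pi/(f+D)$. Up to and including time $\tau$, the cosine in \eqref{cos} is at least $\frac2\pi\omega(D/2-B)$, and so the bracket is at least $\omega$. By optional stopping and Fatou's lemma, $\omega\,\EE_w\e^{v\omega^2\Lambda/2}\le Y_w\le2$. Now apply Markov's inequality.

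(2) Let $\omega:=\pi/(f-D)$, so that the cosine vanishes at the points of $J$ at distance $D/2$ from $\partial J$. Then $Y_w\ge\omega$. Let $J'$ be the open interval obtained by shortening $J$ by $D/4$ at each end. Let $\tau'$ be the first $n\ge|w|$ with $X_n\notin J'$ or $L_n>L_w+t$. This is a bounded stopping time. If $X_{\tau'}\notin J'$, then the cosine is at most $-\omega D/(2\pi)$, and so $Y_{\tau'}\le0$. Otherwise $Y_{\tau'}\ll\e^{v\omega^2t/2}$. Optional stopping gives
\[
\PP_w(X_{\tau'}\in J')\gg\omega\,\e^{-v\omega^2t/2}.
\]
On this event $\Lambda>t$, which proves the first bound. On the same event, $X_{\tau'}$ is at distance at least $3B$ from $\sup J$. By Lemma \ref{ruin}, the conditional probability of leaving $J$ through $\inf J$ is then at least $B/(f+B)$.
\end{proof}

\begin{cor}\label{ballot}
Let $J=(-\infty,m)$ and $y:=m-X_w>0$. Then, for all $t\ge0$,
\[
\PP_w(\Lambda>t)\ll(1+y)(1+t)^{-1/2}.
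\]
If $D\le y\le D+B$, then also $\PP_w(\Lambda>t)\gg(1+t)^{-1/2}$.
\end{cor}

\begin{proof}
For the upper bound we may assume that $t\ge1$ and $y<f:=\sqrt t$. If $\Lambda>t$, then either $X$ leaves $(m-f,m)$ through $m-f$, or its stay in this interval has duration greater than $t$. By Lemma \ref{ruin} and Markov's inequality, both events have probability $\ll(1+y)/\sqrt t$. For the lower bound, apply Lemma \ref{strip} (2) to $(m-f,m)$ with $f:=f_0+B+\sqrt t$.
\end{proof}

For the rest of this section put $g:=\e^G$. We will use that
\begin{equation}\label{layer}
\EE_w\,g(\Lambda)=g(0)+\int_0^\infty\PP_w(\Lambda>t)\,dg(t),
\end{equation}
and that, by Fubini's theorem, \eqref{test} is equivalent to $\int_0^\infty(1+t)^{-1/2}dg(t)<\infty$.

\subsection{The upper bound}

Assume \eqref{test}. We show that $\HH^h(\U\setminus\D_0)=0$. By Lemma \ref{geom} (2), it suffices to prove for each $m\in\N$ that the set
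\[
E_m:=\{\xi:\xi\in I_w^*\text{ for infinitely many $w$ with }X_w\ge-m\}
\]
is $\HH^h$-null.

For $N\ge1$, let $\mathcal A$ be the set of words $w$ with $X_w\ge N$ which have no proper prefix with this property. These words have length at least $N/B$. Apply Corollary \ref{ballot} to the empty word and $J=(-\infty,N)$. Together with \eqref{cost} and \eqref{layer}, it gives
\begin{equation}\label{sumA}
\sum_{w\in\mathcal A}h(|I_w|)\ll\e^{-bN}\int g(L_\tau)\,d\mu\ll N\e^{-bN}.
\end{equation}

Next, let $\mathcal B$ be the set of words $w$ with $X_w\ge-m$ which have no prefix in $\mathcal A$. By steering to $N$, we see that each $w\in\mathcal B$ has an extension $\hat w\in\mathcal A$ with $|\hat w|-|w|$ bounded in terms of $m$ and $N$. So the map $w\mapsto\hat w$ is boundedly many-to-one, and by \eqref{lip} the ratio $h(|I_w|)/h(|I_{\hat w}|)$ is bounded. Hence $\sum_{w\in\mathcal B}h(|I_w|)<\infty$. It follows that the points which lie in $I_w^*$ for infinitely many $w\in\mathcal B$ form an $\HH^h$-null set.

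Every other point of $E_m$ lies in $I_w^*$ for some $w$ with a prefix in $\mathcal A$, and therefore in $I_w^*$ for some $w\in\mathcal A$. Letting $N\to\infty$ in \eqref{sumA}, we conclude that $\HH^h(E_m)=0$.

\subsection{The lower bound}

Assume that the integral in \eqref{test} diverges, and let a subinterval of $\U$ be given. Choose a word $w_1$ with $I_{w_1}$ inside this interval and $X_{w_1}\in[0,B]$. We construct a probability measure $\nu$ on $[w_1]$ in stages, and we write $Z_u:=\nu[u]/\mu[u]$.

Stage $k$ starts from a word $w$ with $X_w\in[0,B]$ whose mass has already been defined. Steer $w$ to $-D-B$, and give all the mass of $[w]$ to the cylinder of the resulting word $w'$. By \eqref{steer} and \eqref{p0}, we have $Z_{w'}\ll Z_w$. Let $\tau$ and $\Lambda$ refer to $w'$ and the interval $(-\infty,0)$. For $\Gamma\ge1$ put
\[
g_\Gamma:=\min\{g,\Gamma\},\qquad V:=\EE_{w'}\,g_\Gamma(\Lambda/2).
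\]
By the lower bound in Corollary \ref{ballot}, we have $\EE_{w'}\,g(\Lambda/2)=\infty$. So we can choose $\Gamma$, depending on $w$, such that $Z_{w'}/V\le1/(k+1)$. Up to time $\tau$, distribute the mass of $[w']$ according to the probability measure $V^{-1}g_\Gamma(\Lambda/2)\,\PP_{w'}$. Stage $k+1$ starts from the word $u=x|\tau$. For this word,
\[
Z_u=Z_{w'}\,g_\Gamma(\Lambda/2)/V\le g(L_u)/(k+1).
\]

Almost every $x$ completes all stages. Then $\liminf X_n\le-D$ and $\limsup X_n\ge0$. Since $D>2C_0$, Lemma \ref{geom} (1) shows that $\pi_S(x)\in\D_\sim$.

We now estimate $Z_u$ for the words $u$ which occur during a stage $k\ge2$. At its start we have $Z_w\le g(L_w)/k$. If $u$ lies between $w$ and $w'$, then $Z_u\ll g(L_u)/k$ and $X_u=O(1)$. Suppose that $u$ extends $w'$ and precedes time $\tau$. Let $\Lambda_u:=L_\tau-L_u$ be the remaining duration. Since $\Lambda/2\le\max\{L_u,\Lambda_u\}$, we have
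\[
Z_u=\frac{Z_{w'}}{V}\,\EE_u\,g_\Gamma(\Lambda/2)\le\frac{Z_{w'}}{V}\big(g(L_u)+\EE_u\,g_\Gamma(\Lambda_u)\big).
\]
By the two bounds in Corollary \ref{ballot},
\[
\PP_u(\Lambda_u>t)\ll(1+|X_u|)\,\PP_{w'}(\Lambda/2>t)\quad\text{for all }t\ge0 .
\]
So \eqref{layer}, applied to $g_\Gamma$, gives $\EE_u\,g_\Gamma(\Lambda_u)\ll(1+|X_u|)V$. It follows that $Z_u\ll(1+|X_u|)g(L_u)/k$. As $X_u$ is bounded above throughout, \eqref{cost} yields in all cases
\[
\frac{\nu[u]}{h(|I_u|)}\ll\frac{(1+|X_u|)\,\e^{bX_u}}{k}\ll\frac1k .
\]
By Lemma \ref{mdp}, the set $\D_\sim\cap I_{w_1}$ has non-$\sigma$-finite measure. This proves Theorem \ref{main1}.

\section{Proof of Theorem \ref{main2}}\label{sec3}

We first note that $G$ is admissible as soon as there is a continuous, piecewise $C^1$ function $F<G$ on a half-line with
\begin{equation}\label{super}
F'\ge A(G-F)^{-2}.
\end{equation}
Indeed, the solution of \eqref{ode} with the same initial value is increasing and stays below $F$, so it exists for all later times. In particular, a continuous function which eventually dominates an admissible function is admissible.

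We divide the range of $L$ at the points $t_k:=k^4$, and put $\Delta_k:=t_{k+1}-t_k\asymp k^3$. Note that $t_k^{3/10}=k^{6/5}$. All our intervals will have widths $f_k$ with $k^{6/5}\ll f_k\ll k^4$. For such widths,
\begin{equation}\label{small}
\frac{\Delta_k}{f_k^2}\ll k^{3/5},\qquad
\frac{\Delta_k}{(f_k\pm D)^2}=\frac{\Delta_k}{f_k^2}+O(1),\qquad
\frac{\Delta_{k\pm1}}{f_k^2}=\frac{\Delta_k}{f_k^2}+O(1).
\end{equation}
The next two subsections prove part (2) of the theorem, and the third deduces part (1).

\subsection{The upper bound}

Assume that $G(t)+3t^{3/10}$ is not admissible. By Lemma \ref{geom} (1), the set $\D_\infty$ is contained in the countable union of the sets $\pi_S(\Omega_w)$, where
\[
\Omega_w:=\{x\in[w]:X_n>0\text{ for all }n\ge|w|\}.
\]
Fix $w$, and let $k_0$ be large, with $t_{k_0}>L_w$. Put $\Phi_{k_0}:=0$, and define recursively
\[
y_k:=G(t_{k+1})-\Phi_k+2k^{6/5},\qquad\Phi_{k+1}:=\Phi_k+A\Delta_k/y_k^2 .
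\]
We stop at the first index $K$ with $y_K\le K^{6/5}$. For $k<K$ put $f_k:=y_k/b$. By \eqref{lip}, we have $k^{6/5}\ll f_k\ll k^4$.

We claim that $K$ is finite. If it is not, let $F$ be the continuous function with $F(t_{k_0+1})=0$ and with slope $A/y_k^2$ on $[t_{k+1},t_{k+2}]$, for each $k\ge k_0$. On this interval, \eqref{small} gives $F(t)\le\Phi_k+O(k)$. So for large $k$ we have there
\[
G(t)+3t^{3/10}-F(t)\ge G(t_{k+1})+3k^{6/5}-\Phi_k-O(k)\ge y_k .
\]
Thus \eqref{super} holds for $G(t)+3t^{3/10}$, contrary to our assumption.

Let $n_k=n_k(x)$ be the first $n$ with $L_n\ge t_k$. Stop each $x\in\Omega_w$ at the first $n\ge n_{k_0}$ for which one of the following holds:
\begin{itemize}
\item $n_k\le n<n_{k+1}$ and $X_n\ge f_k$, for some $k<K$;
\item $n=n_K$.
\end{itemize}
Let $\mathcal C_k$ be the set of stopped words $x|n$ with $n_k\le n<n_{k+1}$, for $k_0\le k\le K$. Their cylinders are disjoint and together cover $\Omega_w$.

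Along a word in $\mathcal C_k$ we have $X_n\in(0,f_j)$ whenever $n_j\le n<n_{j+1}$ and $k_0\le j<k$. This stay in $(0,f_j)$ has duration greater than $\Delta_j-B$. We condition successively on the words $x|n_j$, and apply Lemma \ref{strip} (1) and \eqref{small}. For a constant $C$, this gives
\[
\sum_{u\in\mathcal C_k}\mu[u]\le\prod_{j=k_0}^{k-1}Cf_j\exp\Big(-\frac{a(\Delta_j-B)}{(f_j+D)^2}\Big)\le\exp\big(-\Phi_k+O(k\log k)\big).
\]
For $u\in\mathcal C_k$ we have $L_u\le t_{k+1}$. Also, $bX_u\ge y_k$ if $k<K$, and $bX_u>0\ge y_K-K^{6/5}$ if $k=K$. In both cases
\[
G(L_u)-bX_u\le G(t_{k+1})-y_k+k^{6/5}=\Phi_k-k^{6/5}.
\]
By \eqref{cost}, it follows that
\[
\sum_{k=k_0}^K\sum_{u\in\mathcal C_k}h(|I_u|)\ll\sum_{k\ge k_0}\exp\big(-k^{6/5}+O(k\log k)\big),
\]
with constants independent of $k_0$. The right-hand side tends to $0$ as $k_0\to\infty$, and the intervals $I_u$ have length at most $\e^{-t_{k_0}}$. Hence $\HH^h(\pi_S(\Omega_w))=0$, and so $\HH^h(\D_\infty)=0$.

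\subsection{The lower bound}

Assume that $G(t)-3t^{3/10}$ is admissible. Then on a half-line there is a function $F$ with
\[
y(t):=G(t)-3t^{3/10}-F(t)>0\qquad\text{and}\qquad F'=A/y^2 .
\]
For large $k$, define $y_k>0$ by $A\Delta_{k-1}/y_k^2=F(t_k)-F(t_{k-1})$. By the mean value theorem, $y_k=y(t)$ for some $t\in(t_{k-1},t_k)$. As $F$ and $G$ are non-decreasing,
\begin{equation}\label{budget}
y_k+F(t_{k-1})\le G(t_k)-3(k-1)^{6/5}.
\end{equation}
Put $f_k:=(y_k+k^{6/5})/b$ and $J_k:=(k,k+f_k)$. Again $k^{6/5}\ll f_k\ll k^4$. For fixed large $k_0$, \eqref{small} gives
\begin{equation}\label{total}
\sum_{j=k_0}^k\frac{a\Delta_j}{(f_j-D)^2}\le\sum_{j=k_0}^{k-1}\frac{A\Delta_{j-1}}{y_j^2}+O(k)=F(t_{k-1})+O(k).
\end{equation}

Let $w$ be a word with $X_w\in[k+D,k+D+B]$, and let $\tau$ and $\Lambda$ refer to $w$ and $J_k$. Put $m_k:=\lceil k^{4/5}\rceil$. Let $\mathcal E_k$ be the event that
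\begin{itemize}
\item $\Lambda>\Delta_k$ and $X_\tau\le k$;
\item the word $x_{|w|+1}\dots x_\tau$ contains no run of $m_k$ equal letters.
\end{itemize}
By \eqref{p0}, \eqref{steps} and Lemma \ref{ruin}, the second condition fails with probability at most
\[
d(1-p_0)^{m_k}\sum_{n\ge|w|}\PP_w(\tau>n)\ll(1-p_0)^{m_k}\,\EE_w\Lambda\ll(1-p_0)^{m_k}f_k^2 .
\]
By Lemma \ref{strip} (2) and \eqref{small}, the first condition has probability at least $\exp(-O(k^{3/5}))$, which is much larger. Hence, if $k_0$ is large enough and $k\ge k_0$, then
\begin{equation}\label{Ek}
\PP_w(\mathcal E_k)\gg f_k^{-2}\exp\big(-a\Delta_k/(f_k-D)^2\big).
\end{equation}

Given a subinterval of $\U$, choose a word $w_0$ with $I_{w_0}$ inside it, $L_{w_0}\ge t_{k_0}$ and $X_{w_0}\in[k_0+D,k_0+D+B]$. We construct a probability measure $\nu$ on $[w_0]$ in stages $k\ge k_0$. Stage $k$ starts from a word $w$ with $L_w\ge t_k$ and $X_w\in[k+D,k+D+B]$. Up to time $\tau$, distribute the mass of $[w]$ according to $\PP_w(\,\cdot\mid\mathcal E_k)$. Then steer $x|\tau$ to $k+1+D$, which takes boundedly many letters, and pass all its mass to the resulting word. This word is a valid start for stage $k+1$.

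For $\nu$-almost every $x$ and every $n$ in stage $k$, we have $X_n\ge k-O(1)$. The conditioned part of stage $k+1$ has more than $\Delta_{k+1}/B>m_{k+1}$ letters, so no run can cover it. Therefore $R_n\le m_k+m_{k+1}+O(1)=o(k)$. By Lemma \ref{geom} (3), we have $\pi_S(x)\in\D_\infty$.

Finally, let $u$ be a word which occurs in stage $k$. Each stage $j\le k$ multiplies the density $\nu[\,\cdot\,]/\mu[\,\cdot\,]$ by at most a constant times the reciprocal of the probability of $\mathcal E_j$. So \eqref{total} and \eqref{Ek} give
\[
\nu[u]/\mu[u]\le\exp\big(F(t_{k-1})+O(k\log k)\big).
\]
Moreover, $L_u\ge t_k$ and $bX_u\le y_k+k^{6/5}+O(k)$. Combining these with \eqref{cost} and \eqref{budget}, we obtain
\[
\frac{\nu[u]}{h(|I_u|)}\le\exp\big(-2k^{6/5}+O(k\log k)\big)\longrightarrow0\quad\text{as }k\to\infty .
\]
By Lemma \ref{mdp}, the set $\D_\infty\cap I_{w_0}$ has non-$\sigma$-finite measure.

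\subsection{Removing the error term}

By \eqref{const}, the function $F(t)=c_*t^{1/3}/3$ solves \eqref{ode} for $G(t)=c_*t^{1/3}$. Near this solution, a change of the initial value grows like $t^{1/3-o(1)}$. This is enough to absorb errors of order $t^{3/10}$.

\begin{lem}\label{stable}
Let $G$ be admissible, with $\limsup_{t\to\infty}G(t)/t^{1/3}\le c_*$, and let $F<G$ solve \eqref{ode} on a half-line. Then $F(t)/t^{1/3}\to c_*/3$, and $G(t)-6t^{3/10}$ is admissible.
\end{lem}

\begin{proof}
The function $\Psi(z):=A(c_*-z)^{-2}-z/3$ is strictly convex on $(-\infty,c_*)$, and $\Psi(c_*/3)=\Psi'(c_*/3)=0$. For $\varepsilon>0$ put $z(u):=\e^{-u/3}F(\e^u)-\varepsilon$. For large $u$ we have
\[
z<c_*\qquad\text{and}\qquad z'\ge\Psi(z)-\varepsilon/3 .
\]
Given $\varepsilon'>0$, choose $\varepsilon<\varepsilon'$ so small that $\Psi(z)-\varepsilon/3$ is bounded below by a positive constant for $|z-c_*/3|\ge\varepsilon'$. Then $z$ eventually exceeds $c_*/3-\varepsilon'$ and stays above it. It cannot exceed $c_*/3+\varepsilon'$ at a large time, since it would then reach $c_*$. This proves the first assertion.

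It follows that $y:=G-F\le(\frac23c_*+o(1))t^{1/3}$. Put
\[
F_1(t):=F(t)-t^{8/25},\qquad G_1(t):=G(t)-6t^{3/10}.
\]
Then $G_1-F_1=y+y_1$, where $y_1=(1+o(1))t^{8/25}$. Since $2A/(\frac23c_*)^3=\frac13>\frac8{25}$, we have for large $t$ that
\[
\frac A{y^2}-\frac A{(y+y_1)^2}\ge\frac{2Ay_1}{(y+y_1)^3}\ge\Big(\frac13-o(1)\Big)t^{-17/25}\ge\frac8{25}\,t^{-17/25}.
\]
This says that $F_1$ and $G_1$ satisfy \eqref{super}.
\end{proof}

Now suppose that $G(t)/t^{1/3}$ has a limit. If the limit exceeds $c_*$, then $G(t)$ and $G(t)\pm3t^{3/10}$ eventually dominate $c_*t^{1/3}$, and so all three are admissible. If it is at most $c_*$, then Lemma \ref{stable}, applied to $G(t)+3t^{3/10}$, shows that either all three are admissible or none is. Hence part (1) of Theorem \ref{main2} follows from part (2).

\section{An example}\label{sec4}

\textbf{The Salem family.} As in \cite[Section 4]{JKPS}, let $T$ be the doubling map, and let $S$ have two linear branches with slopes $1/\theta$ and $1/(1-\theta)$, where $\theta\in(0,1)\setminus\{1/2\}$. Then $\beta(s)=\log_2(\theta^s+(1-\theta)^s)$. The measure $\mu$ is the $(p,1-p)$-Bernoulli measure, where
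\[
p=\frac{\log(2(1-\theta))}{\log((1-\theta)/\theta)}.
\]
Differentiating $\beta$, we find that $\delta=-p\log_2p-(1-p)\log_2(1-p)$ and
\[
b=\delta-\frac{\log(p/(1-p))}{\log(\theta/(1-\theta))},\qquad
v=-\frac{\log(2\theta)\log(2(1-\theta))}{\log2}.
\]
For $\theta=1/5$ this gives $\delta\approx0.924$, $b\approx0.442$, $v\approx0.621$ and $c_*\approx2.30$. Thus for $h(r)=r^\delta\exp(2(\log1/r)^{1/3})$ the set $\D_\infty$ is $\HH^h$-null, whereas $\D_\sim$ is $h$-large.

\section{Proofs of Corollary \ref{explicit} and Proposition \ref{noexact}}\label{sec5}

\emph{Proof of Corollary \ref{explicit}}: Part (1) is immediate from Theorem \ref{main1}. Part (2) follows by comparison from part (3), taken with $m=1$ and $\gamma\in\{0,2\}$. For part (3) we have to decide whether $G$ is admissible. We reduce this to a Riccati equation, for which the iterated logarithmic scale is classical (see \cite{Hi}).

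Use $u:=\log t$ as the variable, and write
\[
G=c_*t^{1/3}(1-\vartheta(u)),\qquad F=\tfrac13c_*t^{1/3}(1+4p(u)).
\]
Then \eqref{ode} becomes $1+4p+12p'=(1-\frac32\vartheta-2p)^{-2}$. For small $p$ and $\vartheta$, this reads
\begin{equation}\label{ric}
p'=p^2+\vartheta/4+O(|p|^3+|p\vartheta|+\vartheta^2),
\end{equation}
and \eqref{super} becomes the corresponding inequality. Put
\[
e_j:=(\ell_1\cdots\ell_j)^{-1},\qquad p_m:=-\tfrac12(e_1+\dots+e_m).
\]
Differentiating with respect to $u$ gives $\ell_{j+1}'=e_j$ and $e_j'=2p_je_j$. Consequently,
\begin{equation}\label{pm}
p_m'=p_m^2+\tfrac14(e_1^2+\dots+e_m^2).
\end{equation}
In our situation $\vartheta=e_1^2+\dots+e_{m-1}^2+\gamma e_m^2=O(u^{-2})$. Note also that $u^{-3}=o(e_j^2)$ for each $j$.

If $\gamma\le1$, take $p:=p_{m+1}=O(1/u)$. By \eqref{pm}, we have $p'\ge p^2+\vartheta/4+e_{m+1}^2/4$, while the error term in \eqref{ric} is $O(u^{-3})$. So \eqref{super} holds for large $t$, and $G$ is admissible.

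Let $\gamma>1$, and suppose that $G$ is admissible. By Lemma \ref{stable}, there is a solution with $p\to0$. For large $u$, \eqref{ric} gives $p'\ge p^2/2+\vartheta/8>0$. Hence $p<0$ and $(-1/p)'\ge1/2$, so that $p=O(1/u)$. The error term in \eqref{ric} is therefore $o(e_m^2)$. Writing $p=p_m+e_m\zeta$ and using \eqref{pm}, we obtain
\[
\zeta'=e_m\Big(\zeta^2+\frac{\gamma-1}4+o(1)\Big).
\]
Thus $(\arctan\zeta)'\gg e_m=\ell_{m+1}'$ for large $u$. This is impossible, as $\ell_{m+1}$ is unbounded. \qed

\medskip
\emph{Proof of Proposition \ref{noexact}}: Let $E$ be one of the Borel sets $\D_\sim$ and $\D_\infty$ for the ordinary derivative, and suppose that $\HH^h(E)<\infty$. For a word $w$, let $S_w^{-1}$ and $T_w^{-1}$ be the associated inverse branches of the iterates. Since $\Theta\circ S_w^{-1}=T_w^{-1}\circ\Theta$, the sets $S_w^{-1}(E)$ and $E\cap I_w$ agree up to endpoints.

For $w,w'\in\mathcal M_r$, the map $S_{w'}^{-1}\circ(S_w^{-1})^{-1}:I_w\to I_{w'}$ is bi-Lipschitz with a uniform constant, by bounded distortion. For $K\in\N$, a $K$-Lipschitz map on the line increases $\HH^h$ by a factor of at most $K$, because an interval of length $Kr'$ is covered by $K$ intervals of length $r'$. Hence $\HH^h(E\cap I_w)\asymp\HH^h(E\cap I_{w'})$. As $\mathcal M_r$ has at least $1/r$ elements, it follows that
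\[
\HH^h(E\cap I_w)\ll r\,\HH^h(E)\quad\text{for all }w\in\mathcal M_r .
\]
So the restriction of $\HH^h$ to $E$ is absolutely continuous with respect to Lebesgue measure. But $E$ is Lebesgue-null, since $\HH^\delta(E)=0$ and $\delta<1$. Therefore $\HH^h(E)=0$. \qed

\begin{thebibliography}{99}

\bibitem{AJ} P. Allaart and J. Jaerisch, \emph{Equality of H\"older exponents for distribution functions of Gibbs measures}, arXiv:2509.11527.

\bibitem{Hi} E. Hille, \emph{Non-oscillation theorems}, Trans. Amer. Math. Soc. 64 (1948), 234--252.

\bibitem{Hu} Y. Hu, \emph{The almost sure limits of the minimal position and the additive martingale in a branching random walk}, arXiv:1211.5309.

\bibitem{JS} J. Jaerisch and H. Sumi, \emph{Multifractal formalism for generalised local dimension spectra of Gibbs measures on the real line}, arXiv:1902.06962.

\bibitem{Ja} B. Jaffuel, \emph{The critical barrier for the survival of branching random walk with absorption}, Ann. Inst. Henri Poincar\'e Probab. Stat. 48 (2012), 989--1009.

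\bibitem{JKPS} T. Jordan, M. Kesseb\"ohmer, M. Pollicott and B. O. Stratmann, \emph{Sets of non-differentiability for conjugacies between expanding interval maps}, Fund. Math. 206 (2009), 161--183; arXiv:0807.0115.

\bibitem{JMS} T. Jordan, S. Munday and T. Sahlsten, \emph{Pointwise perturbations of countable Markov maps}, arXiv:1601.06591.

\bibitem{KS1} M. Kesseb\"ohmer and B. O. Stratmann, \emph{Fractal analysis for sets of non-differentiability of Minkowski's question mark function}, arXiv:0706.0453.

\bibitem{KS2} M. Kesseb\"ohmer and B. O. Stratmann, \emph{H\"older-differentiability of Gibbs distribution functions}, arXiv:0711.4698.

\bibitem{MW} J.-H. Ma and Z.-Y. Wen, \emph{Hausdorff and packing measure of sets of generic points: a zero-infinity law}, J. London Math. Soc. (2) 69 (2004), 383--406.

\bibitem{Mo} A. A. Mogul'skii, \emph{Small deviations in a space of trajectories}, Theory Probab. Appl. 19 (1974), 726--736.

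\bibitem{PP} W. Parry and M. Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque 187--188 (1990).

\bibitem{Ro} M. I. Roberts, \emph{Fine asymptotics for the consistent maximal displacement of branching Brownian motion}, arXiv:1210.0250.

\bibitem{Tr} S. Troscheit, \emph{H\"older differentiability of self-conformal devil's staircases}, arXiv:1301.1286.

\end{thebibliography}

\end{document}
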